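# A short proof of the Grines–Laudenbach–Pochinka theorem on energy functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grines, Laudenbach and Pochinka proved that a Morse–Smale diffeomorphism of a closed orientable 3-manifold has a dynamically ordered energy function if its one-dimensional attractors and repellers are strongly tightly embedded. We give a simpler proof. We compare trapping neighbourhoods by an Euler characteristic count on their union and intersection, and we cross a saddle by deleting a thin wedge from one neighbourhood. We also reprove the two companion theorems.

## 1. Results

Let $M$ be a closed orientable 3-manifold and $f:M\to M$ a Morse–Smale diffeomorphism. Maps and submanifolds, including discs, are smooth. Homology has coefficients in $\mathbb Z/2$. We write $X\Subset Y$ for $X\subset\operatorname{int}Y$. The *index* of a periodic point $p$ is $\dim W^u_p$.

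Number the periodic orbits $O_1,\dots,O_k$ so that the index is non-decreasing and
$$W^s(O_i)\cap W^u(O_j)\ne\emptyset\ \Longrightarrow\ i\le j .$$
The dynamical numberings of [GLP2] have these properties. For $f^{-1}$ we use the reversed numbering.

An *energy function* is a Morse function $\varphi$ such that:

- its critical points are exactly the periodic points, and it is constant on each periodic orbit;
- $\varphi(f(z))<\varphi(z)$ for every non-periodic $z$;
- each periodic point $p$ is a non-degenerate maximum of $\varphi|_{W^u_p}$ and a non-degenerate minimum of $\varphi|_{W^s_p}$.

It is *dynamically ordered* if $\varphi(O_i)=i$ for all $i$.

Let $k_0$ be the number of sink orbits and $m$ the number of orbits of index at most 1. Put
$$A_i=\bigcup_{j\le i}W^u(O_j),\qquad B_i=\bigcup_{j\le i}W^s(O_j).$$
A *trapping neighbourhood* of $A_i$ is a compact 3-dimensional submanifold $N$ with $f(N)\Subset N$ and $\bigcap_{n\ge0}f^n(N)=A_i$. The sets $A_i$ with $k_0<i\le m$ are the *one-dimensional attractors*. Those of $f^{-1}$ are the *one-dimensional repellers*.

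Suppose a one-dimensional attractor $A_i$ has $c_i$ components, $r_i$ saddles and $s_i$ sinks. Consider three conditions on a trapping neighbourhood $N$:

- **(a)** $N\cap W^s_\sigma$ is one closed 2-disc for each $\sigma\in O_i$;
- **(b)** $N\setminus A_i$ is diffeomorphic to $\partial N\times(0,1]$;
- **(c)** $N$ consists of $c_i$ handlebodies of total genus $g_i=c_i+r_i-s_i$.

The attractor is *tightly embedded* if some $N$ satisfies (a) and (c). It is *strongly tightly embedded* if some $N$ satisfies all three conditions.

**Theorem A.** *If every one-dimensional attractor of $f$ and of $f^{-1}$ has a trapping neighbourhood satisfying (a) and (b), then $f$ has a dynamically ordered energy function. In particular, this holds if all one-dimensional attractors and repellers are strongly tightly embedded.*

**Theorem B.** *If $f$ has a dynamically ordered energy function, then all its one-dimensional attractors and repellers are tightly embedded.*

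**Theorem C.** *If $M=S^3$ and $f$ has no heteroclinic curves, the converse of Theorem B holds.*

### Previous work

Pixton [P] showed that Morse–Smale diffeomorphisms of surfaces have energy functions, and that this can fail on $S^3$. Grines, Laudenbach and Pochinka treated gradient-like diffeomorphisms of 3-manifolds in [GLP1]. In [GLP2] they proved, for orientation-preserving $f$, the second sentence of Theorem A (their Theorem 2) and Theorems B and C (their Theorems 1 and 3). See [GP, GMP] for expositions of the subject. I know of no proof of the existence theorem that differs essentially from the one in [GLP2].

### What is new

The contribution is the proof. It keeps the plan of [GLP1, GLP2], which is to add one orbit at a time and finally join the two halves of $M$. The three substantial steps are simplified as follows.

| Step | In [GLP2] | Here |
|---|---|---|
| Changing the neighbourhood | Case analysis, with isotopies across balls and across product regions given by Waldhausen's theorem for surfaces with boundary | One minimal counterexample, excluded by a disc surgery and an Euler characteristic count (Proposition 4) |
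| Crossing a saddle | The λ-lemma, then two families of level surfaces matched under three conditions | One deleted wedge and a defining function of what remains (Proposition 5) |
| Controlling the topology | Handlebody and genus counts, connectedness of $A_m$, and an identity between the numbers of periodic points | The five lemma and duality |

The proof of Theorem A uses neither (c) nor preservation of orientation. The proof of Theorem C no longer needs the classification theorem of [BGMP].

The cut-and-paste in Proposition 4 adapts an idea of Scharlemann–Thompson [ST] and Kakimizu [K] from the theory of Seifert surfaces. No lemma of [GLP1] or [GLP2] is used.

## 2. Standard facts

Besides basic Morse theory [Mi] and differential topology [H], we use the following classical facts.

**Invariant manifolds** (see [S, GMP]). The stable manifolds are embedded Euclidean spaces that partition $M$, and so are the unstable manifolds. Each $B_i$ is open, and $W^s(O_i)=B_i\setminus B_{i-1}$ is a closed submanifold of $B_i$. The Thom isomorphism therefore gives:

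**(T)** $H_*(B_i,B_{i-1})$ has a basis consisting of one small disc around $p$ in $W^u_p$ for each $p\in O_i$.

**Adapted coordinates.** Near the points of a hyperbolic periodic orbit there are coordinates $(x,y)$ in which the local stable manifold is $\{x=0\}$, the local unstable manifold is $\{y=0\}$, and for some $\lambda>1$
$$|x\circ f|\ge\lambda|x|,\qquad |y\circ f|\le\lambda^{-1}|y|. \tag{1}$$
To obtain them, straighten the two local manifolds, choose Euclidean norms adapted to $Df$, and apply the mean value theorem.

**Surfaces in a product.** Let $S$ be a closed orientable surface, possibly disconnected. Let $U=S_U\times\mathbb R$ be a component of $S\times\mathbb R$, and let $g_U$ be the genus of $S_U$.

Since $U$ embeds in $\mathbb R^3$, a closed connected surface $F\subset U$ is orientable and cuts $U$ in two. Call $F$ *essential* if it separates the two ends of $U$, or equivalently if $[F]\neq0$ in $H_2(U)=\mathbb Z/2$. In that case the projection $F\to S_U$ has odd degree, so
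$$\operatorname{genus}F\ge g_U. \tag{2}$$

A *cross-section* of $S\times\mathbb R$ consists of one essential surface of genus $g_U$ in each component $U$. Since $2g_U=\dim H_1(U)$, this notion does not depend on the product structure.

**(P)** Two disjoint essential surfaces of genus $g_U$ in $U$ cobound a copy of $S_U\times[0,1]$.

For $g_U=0$ this is the annulus theorem, a consequence of Alexander's theorem that a smooth sphere in $\mathbb R^3$ bounds a ball [A]. For $g_U>0$ both surfaces are incompressible, since a compression would leave an essential component violating (2). Then apply twice the fact that a closed connected incompressible surface in $S_U\times[0,1]$ is parallel to the boundary components [W, Corollary 3.2].

## 3. Traps

An *$i$-trap* is a compact 3-dimensional submanifold $N$ with $f(N)\Subset N$ whose periodic points are those of $O_1,\dots,O_i$. Every orbit tends to a periodic orbit in each time direction, so an $i$-trap satisfies
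$$\bigcap_n f^n(N)=A_i,\qquad \bigcup_n f^n(N)=B_i .$$
Thus the $i$-traps are exactly the trapping neighbourhoods of $A_i$. The empty set is a $0$-trap and $M$ is a $k$-trap.

For traps $N\Subset N'$, write $N\nearrow N'$ if there is an energy function
$$\varphi:N'\setminus\operatorname{int}N\to[0,1],\qquad \varphi^{-1}(0)=\partial N,\quad \varphi^{-1}(1)=\partial N',$$
whose values on periodic orbits increase strictly with the numbering. Here $\varphi(f(z))<\varphi(z)$ is required only when both sides are defined.

Call $N$ *filled* if $\emptyset\nearrow N$. Composing with $f^{\pm1}$ shows that $N$ is filled if and only if $f(N)$ is. Our goal is to show that $M$ is filled.

**Lemma 1.** *If $N\nearrow N'$ and $N'\nearrow N''$, then $N\nearrow N''$.*

*Proof.* Rescale the two functions to take values in $[0,\frac12]$ and $[\frac12,1]$. Together they form a continuous function. It decreases strictly along non-periodic orbits because $f(N')\Subset N'$.

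Both pieces are regular along $\partial N'$. By uniqueness of collars [H, Chapter 8], they fit smoothly after we precompose the upper one with a diffeomorphism of its domain supported in an arbitrarily thin collar of $\partial N'$. This creates no critical points and changes the values arbitrarily little. The strict decrease persists, since it held with a uniform margin near the compact set $\partial N'\cup f^{-1}(\partial N')$. ∎

## 4. Changing the trap

In this section fix $i$. Write $A=A_i$, $B=B_i$, $V=B\setminus A$, and say "trap" for "$i$-trap". **Assume that some trap $N_0$ satisfies (b)**, and put $S=\partial N_0$.

**Lemma 2.**

1. *There is a diffeomorphism $V\cong S\times\mathbb R$ taking $N_0\setminus A$ to $S\times(-\infty,0]$. In particular $H_*(B,N_0)=0$.*
2. *If $N$ is a trap with $H_*(B,N)=0$, then $\partial N$ is a cross-section of $V$.*

*Proof.* (1) Identify $N_0\setminus A$ with $S\times(0,1]$. Its subset $f(N_0\setminus A)$ has the same number of components and contains $S\times(0,\varepsilon)$ for some $\varepsilon>0$. So each component of $S\times(0,1)$ contains exactly one component of $f(S)$, and that component is essential.

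Since $f(S)$ and $S$ have the same total genus, (2) is an equality for each component. By (P), $N_0\setminus\operatorname{int}f(N_0)$ is a product. Its images under the powers of $f$ stack up to give $V\cong S\times\mathbb R$.

(2) Replace $N$ by an iterate so that $N\Subset N_0$, and put $K=N_0\setminus\operatorname{int}N$. Then $H_*(K,\partial N)=H_*(N_0,N)=0$. Lefschetz duality gives $H_*(K,\partial N_0)=0$. Hence, in each component $U$ of $V$, the surfaces $\partial N\cap U$ and $\partial N_0\cap U$ have isomorphic homology. They are also homologous, since they cobound $K\cap U$. So $\partial N\cap U$ is connected, essential and of genus $g_U$. ∎

Call a trap *lean* if its boundary is a cross-section of $V$.

**Lemma 3.** *Let $N$ be lean and let $\Sigma\subset\operatorname{int}N\setminus f(N)$ be a cross-section. Then $\Sigma$ bounds a lean trap $N'$, and $N'$ is filled if and only if $N$ is.*

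*Proof.* Let $N'$ be the union of $A$, $\Sigma$ and the part of $V$ below $\Sigma$. Then $f(N)\Subset N'\Subset N$, so $N'$ is a trap.

By (P), both $N\setminus\operatorname{int}N'$ and $N'\setminus\operatorname{int}f(N)$ are products. Each is disjoint from its own image under $f$, so its projection to $[0,1]$ is an energy function. Thus $f(N)\nearrow N'\nearrow N$, and Lemma 1 gives both implications. ∎

**Proposition 4.** *If one lean trap is filled, then every lean trap is filled.*

*Proof.* The quotient $V/f$ is a closed 3-manifold, and the boundary of any trap embeds in it. Call a pair $(P,Q)$ of lean traps *bad* if exactly one of them is filled and their boundaries are transverse in $V/f$. Let $c$ be the number of intersection circles there. Equivalently, $c$ counts the circles in which $\partial Q$ meets
$$\mathcal P=\bigcup_{n\in\mathbb Z}f^n(\partial P).$$

Suppose the proposition fails. Then bad pairs exist, because Lemma 3 allows us to push a boundary slightly inward and into general position. Replacing $Q$ by an iterate, which does not change $c$, we can always arrange that $Q\Subset P$. Let $d$ be the least positive integer with $f^d(P)\Subset Q$.

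Among bad pairs with $Q\Subset P$, choose one with least $c$ and, subject to this, least $d$. By Lemma 3, $d\ge2$.

*Step 1: no intersection circle bounds a disc in either surface.*

This step concerns only $c$, so it is symmetric in $P$ and $Q$. Suppose a circle bounds a disc in the image of $\partial P$. An innermost such disc lifts to a disc $\Delta\subset\mathcal P$ with $\partial\Delta\subset\partial Q$, whose interior misses every $f^n(\partial Q)$. This interior lies in one of the two open layers
$$\operatorname{int}Q\setminus f(Q),\qquad \operatorname{int}f^{-1}(Q)\setminus Q .$$

Push $\partial Q$ slightly into that layer and surger it along $\Delta$. That is, replace a thin annulus around its intersection circle with $\Delta$ by two discs parallel to $\Delta$. The resulting surface lies in the layer and meets $\mathcal P$ transversally in $c-1$ circles.

Surgery preserves the homology class and does not raise genus. By (2), the new surface therefore contains a cross-section. By Lemma 3, this cross-section bounds a lean trap that forms a bad pair with $P$. This contradicts the minimality of $c$.

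*Step 2: for $R=f^{d-1}(P)$, the surface $\partial(Q\cup R)$ contains a cross-section, up to rounding corners.*

Work in one component $U$ of $V$. If $\partial Q$ and $\partial R$ are disjoint there, then $\partial(Q\cup R)$ is the upper of the two, and we are done.

Otherwise they cut each other into pieces with non-empty boundary. By Step 1 no piece is a disc, so every piece has $\chi\le0$. The closed surfaces $\partial(Q\cup R)$ and $\partial(Q\cap R)$ are glued from these pieces along circles, and together they use each piece once. So all their components have $\chi\le0$, and within $U$
$$\chi\bigl(\partial(Q\cup R)\bigr)+\chi\bigl(\partial(Q\cap R)\bigr)=2\chi(S_U).$$

Both surfaces separate the ends of $U$, so they have essential components $F_1$ and $F_2$ respectively. Dropping the other components and then using (2), we get
$$2\chi(S_U)\le\chi(F_1)+\chi(F_2)\le2\chi(S_U).$$
Hence $F_1$ has genus $g_U$.

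*Step 3: contradiction.*

Round the cross-section from Step 2 and push it slightly out of $Q\cup R$. Call the result $\Sigma$. Since $d\ge2$ and $f(R)\Subset Q$, we have
$$Q\cup R\Subset P\cap f^{-1}(Q).$$
Lemma 3, applied to $f^{-1}(Q)$, shows that $\Sigma$ bounds a lean trap $Q'$ which is filled if and only if $Q$ is. Moreover
$$f^{d-1}(P)=R\Subset Q'\Subset P .$$

The surface $\Sigma$ misses $\partial R$. The other sheets of $\mathcal P$ stay away from $\partial R$, so they meet $\partial(Q\cup R)$ transversally, and only in circles of $\mathcal P\cap\partial Q$. Hence $\Sigma$ meets $\mathcal P$ transversally in at most $c$ circles. So $(P,Q')$ is a bad pair with no larger $c$ and with smaller $d$, a contradiction. ∎

## 5. Crossing a saddle

**Proposition 5.** *Let $k_0<i\le m$, and let $N$ be an $i$-trap satisfying (a) with $H_*(B_i,N)=0$. Then there are an $(i-1)$-trap $N^-$ and an $i$-trap $N^+$ such that*
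$$N^-\nearrow N^+,\qquad H_*(B_i,N^+)=0,\qquad H_*(B_{i-1},N^-)=0 .$$

*Proof.* Write $O=O_i$, $W=W^s(O)$ and $D=N\cap W$.

We may assume that $\partial N$ is transverse to $W$. Indeed, write $N=\{u\le0\}$ with $0$ a regular value of $u$. Choose a function $h$ with compact support in $B_i$ such that $h|_W$ is negative exactly on the interior of $D$ and is regular along $\partial D$. For small $\delta>0$, the trap $\{u+\delta h\le0\}$ is isotopic to $N$ in $B_i$ and meets $W$ transversally in $D$.

Take adapted coordinates $(x,y)\in\mathbb R\times\mathbb R^2$ near the points of $O$. Let $Z$ be the union of the boxes $\{|x|\le1,\ |y|\le1\}$. Scale the coordinates so that the boxes are disjoint, (1) holds on $Z$, and $Z$ contains no other periodic points. Replacing $N$ by an iterate, assume $D\subset\{x=0,\ |y|<1\}$.

*The wedge.* For $\eta>0$ put
$$q=\eta^2|y|^2-x^2,\qquad C=\{z\in N\cap Z: q(z)\ge0\}.$$
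By (1), $q\circ f<q$ on $Z\setminus O$, whatever the value of $\eta$. As $\eta\to0$, the compact sets $C$ and $N\cap f^{-1}(C)$ both decrease to $D$. So for small $\eta$ both lie in $\operatorname{int}Z$. Put
$$L=N\setminus\{z\in Z:q(z)>0\}.$$
This set is compact, and
$$f(L\setminus O)\subset\operatorname{int}L. \tag{3}$$
To see this, let $z\in L\setminus O$. If $f(z)\in C$, then $z\in Z$, so $q(f(z))<q(z)\le0$, contradicting $f(z)\in C$. Hence $f(z)\in\operatorname{int}N\setminus C\subset\operatorname{int}L$.

By transversality, for small $\eta$ the cones $\{x=t|y|\}$ with $|t|\le\eta$ are transverse to $\partial N$, and in each box they meet $N$ in an isotopic family of conical discs. Thus $C$ is homeomorphic to $D\times[-\eta,\eta]$ with the segment over each point of $O$ collapsed. It deformation retracts onto the union of its faces $t=\pm\eta$, which is $C\cap L$. So $N$ deformation retracts onto $L$.

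Round off the corners of $L$ along the rims of these faces, staying away from the compact set $f(L)$. This preserves (3) and the homotopy equivalence $L\hookrightarrow N$. Now $\partial L$ is smooth except at the cone points $O$.

*The function.* By a partition of unity, choose $\psi:M\to\mathbb R$ such that $L=\{\psi\le0\}$, $\psi=q$ near $O$, and $d\psi\ne0$ at every other zero of $\psi$. Let $G$ be an open neighbourhood of $O$ such that $\psi\circ f<\psi$ on $G\setminus O$.

By (3) and compactness, for small $\varepsilon>0$:

- the set $\{|\psi|\le\varepsilon\}$ contains no critical or periodic points other than those of $O$;
- $\psi\circ f<-\varepsilon$ on $\{\psi\le\varepsilon\}\setminus G$.

Therefore $N^-=\{\psi\le-\varepsilon\}$ is an $(i-1)$-trap and $N^+=\{\psi\le\varepsilon\}$ is an $i$-trap. After rescaling, $\psi$ shows that $N^-\nearrow N^+$.

*Homology.* By Morse theory [Mi, §3], $N^+$ deformation retracts onto $L$. So
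$$H_*(B_i,N^+)\cong H_*(B_i,L)\cong H_*(B_i,N)=0 .$$
Also by Morse theory, the unstable arcs $\{y=0,\ x^2\le\varepsilon\}$ form a basis of $H_*(N^+,N^-)$. By (T), the map $H_*(N^+,N^-)\to H_*(B_i,B_{i-1})$ is an isomorphism. The five lemma now shows that $H_*(N^-)\to H_*(B_{i-1})$ is an isomorphism. ∎

## 6. Proof of Theorem A

Small balls $\{|y|\le\rho\}$ in adapted coordinates around the sinks form a $k_0$-trap satisfying (b). Together with the hypothesis, this means that Section 4 applies for every $i$ with $k_0\le i\le m$. We show by induction that for these $i$ **every lean $i$-trap is filled**.

The union of balls is lean. To fill it, choose $0<a_1<\dots<a_{k_0}<1$ and use the function $a_j+(1-a_j)|y|^2/\rho^2$ on the balls around $O_j$. Proposition 4 then gives the case $i=k_0$.

For $i>k_0$, take the $i$-trap $N$ given by the hypothesis. By Lemma 2(1), $H_*(B_i,N)=0$. Proposition 5 gives traps $N^-\nearrow N^+$, and both are lean by Lemma 2(2). The trap $N^-$ is filled by induction, so $N^+$ is filled by Lemma 1. Proposition 4 completes the induction.

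The same argument for $f^{-1}$ gives a lean filled $(k-m)$-trap $R$ of $f^{-1}$, with a function $\tilde\varphi:R\to[0,1]$. Then $N=M\setminus\operatorname{int}R$ is an $m$-trap of $f$, and $1-\tilde\varphi$ shows that $N\nearrow M$.

The attractor of $f^{-1}$ in $R$ is $M\setminus B_m$, and its basin is $M\setminus A_m$. So the manifold $V=B_m\setminus A_m$ is the same for $R$ and for $N$. The surface $\partial N=\partial R$ is a cross-section of it, so $N$ is lean and hence filled.

By Lemma 1, $M$ is filled. We thus have an energy function with $\varphi(O_1)<\dots<\varphi(O_k)$. Composing it with an increasing diffeomorphism of $\mathbb R$ gives $\varphi(O_i)=i$. ∎

## 7. The companion theorems

Both proofs use one observation.

**(∗)** *Distinct components of $A_i$ lie in distinct components of $B_i$.*

Indeed, every component of $A_i$ contains a periodic point. Suppose a path in $B_i$ joins two periodic points. Its images under high powers of $f$ that fix both points join them in arbitrarily small neighbourhoods of the compact set $A_i$. So the two points lie in one component of $A_i$.

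**Proof of Theorem B.** Let $\varphi$ be a dynamically ordered energy function, let $k_0<i\le m$, and put $N=\{\varphi\le i+\varepsilon\}$ with $0<\varepsilon<1$. This is an $i$-trap built from $s_i$ balls and $r_i$ one-handles. Every component of $N$ contains a sink, so by (∗) there are $c_i$ components. Their total genus is $c_i-\chi(N)=g_i$, which proves (c).

For $\sigma\in O_i$, the function $\varphi|_{W^s_\sigma}$ has a non-degenerate minimum $i$ at $\sigma$ and exceeds $i$ elsewhere. Outside a small disc around $\sigma$ it is bounded away from $i$, since every point there has a forward iterate in a fixed compact fundamental annulus of $W^s_\sigma\setminus\{\sigma\}$. The Morse lemma gives (a) for small $\varepsilon$.

For repellers, apply this argument to $f^{-1}$ and $k+1-\varphi$. ∎

**Proof of Theorem C.** We first show that each map $H_1(B_{j-1})\to H_1(B_j)$ is injective. By (T), its kernel is zero unless $O_j$ has index 2. In that case the kernel is spanned by small circles in $W^u_p$ around the points $p\in O_j$.

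As there are no heteroclinic curves, $W^u_p$ misses all two-dimensional stable manifolds. By transversality it meets the one-dimensional ones in a countable set, and we choose the circle to avoid that set. The circle then lies in the basin of a sink, which is a copy of $\mathbb R^3$ inside $B_{j-1}$. So it is null-homologous in $B_{j-1}$, and injectivity follows.

Hence $H_1(B_i)$ injects into $H_1(S^3)=0$. For $k_0<i\le m$, (T) also shows that $B_i$ has no homology above degree 1 and that $\chi(B_i)=s_i-r_i$. So $B_i$ has $s_i-r_i$ components. By (∗), $c_i\le s_i-r_i$, that is, $g_i\le0$.

A neighbourhood $N$ satisfying (a) and (c) therefore consists of $c_i$ balls. By (∗), each contains exactly one component of $A_i$, and hence exactly one ball of $f(N)$. By the annulus theorem, $N\setminus\operatorname{int}f(N)$ is a union of copies of $S^2\times[0,1]$. Stacking its forward images gives (b).

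The same holds for $f^{-1}$, so Theorem A applies. ∎
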